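\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\H{{\mathbb H}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\Oba}{\overline{\Omega}}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\coh}{\operatorname{co}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dil}{\operatorname{dil}}

\title[Convergence rate for the h-quasiconvex envelope]{Rate of convergence to the horizontally quasiconvex envelope in the Heisenberg group}
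\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kijowski, Liu and Zhou approximated the horizontally quasiconvex envelope of a function in the Heisenberg group by iterating a nonlocal Hamilton-Jacobi equation. For constant boundary data they proved uniform convergence, without a rate. We prove an algebraic rate, and we extend uniform convergence to every continuous function whose envelope attains its boundary values. The main tool is an approximate Carath\'eodory theorem: the h-convex hull of a bounded set is covered after $O(\vep^{-240})$ rounds of adding horizontal segments to its $\vep$-neighborhood. We also show that the rate $O(1/n)$ fails for Lipschitz data, and that uniform convergence can fail if nothing is assumed at the boundary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Write points of the first Heisenberg group $\H$ as $p=(p_h,z_p)\in\R^2\times\R$, with product
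\[
p\cdot q=\left(p_h+q_h,\ z_p+z_q+\tfrac12\,p_h\wedge q_h\right),\qquad a\wedge b=a_1b_2-a_2b_1 .
\]
The horizontal plane through $p$ is $\H_p=\{p\cdot(v,0):v\in\R^2\}$, and a segment $[p,q]$ is horizontal if $q\in\H_p$. A set is \emph{h-convex} if it contains every horizontal segment whose endpoints it contains \cite{DGN}. A function is \emph{h-quasiconvex} if its sublevel sets are h-convex \cite{CCP}. We denote by $\coh(E)$ the smallest h-convex set containing $E$. For a function $f$ on an h-convex domain $\Omega$, we denote by $Q(f)$ the greatest h-quasiconvex function below $f$.

Adapting a Euclidean scheme of Barron, Goebel and Jensen \cite{BGJ}, Kijowski, Liu and Zhou \cite{KLZ} approximated $Q(f)$ by taking $u_0=f$ and solving
\begin{equation}\label{scheme}
u_n(p)+\sup\left\{\la\nabla_Hu_n(p),(p^{-1}\cdot\xi)_h\ra:\ \xi\in\H_p\cap\Omega,\ u_n(\xi)<u_n(p)\right\}=u_{n-1}(p)
\end{equation}
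in $\Omega$, where $\nabla_H=(\partial_x-\frac y2\partial_z,\ \partial_y+\frac x2\partial_z)$. Their main theorem \cite[Theorem 1.1]{KLZ} states that $u_n\to Q(f)$ uniformly if $\Omega$ is bounded and $f\in C(\Oba)$ equals its maximum on all of $\pO$. For other data they obtain pointwise convergence. They also indicate that the convergence is uniform if $f$ has an h-quasiconvex lower barrier that extends beyond $\Oba$ \cite[Remark 4.4, Theorem 4.5]{KLZ}.

Their argument ends with Dini's theorem and gives no rate. As far as we know, none has been found since. The later paper \cite{KLZZ} concerns a second order operator, and \cite{LZ} concerns the h-convex envelope.

The obstacle is geometric. Let $T(E)$ be the union of all horizontal segments, possibly degenerate, with endpoints in $E$. Then $\coh(E)=\bigcup_kT^k(E)$. In $\R^d$, Carath\'eodory's theorem stops the corresponding process after at most $d$ rounds. In $\H$ one point can set off an arbitrarily long chain of segments, each of which needs the previous one.

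\subsection{Main results}
Let $\omega_f$ be the Euclidean modulus of continuity of $f$ in $\Oba$, and put
\[
\beta_f(r)=\sup\{f(p)-Q(f)(p):\ p\in\Omega,\ \dist(p,\pO)\le r\}.
\]
Thus $\beta_f(r)\to0$ as $r\to0$ exactly when $Q(f)$ attains the boundary values of $f$. Throughout, $u_n$ is the maximal viscosity subsolution of \eqref{scheme}. In the setting of \cite[Theorem 1.1]{KLZ} this is the solution used there; see Proposition \ref{prop known}.

\begin{thm}[Rate of convergence]\label{thm main}
Let $\Omega\subset\H$ be a bounded h-convex domain. There is $n_0$, depending only on $\Omega$, such that for every $f\in C(\Oba)$ and every $n\ge n_0$,
\[
0\le u_n-Q(f)\le 2\,\omega_f\big(n^{-1/241}\big)+\beta_f\big(n^{-1/241}\big)\quad\text{in }\Omega .
\]
\end{thm}

\begin{cor}[Boundary data]\label{cor bdry}
The convergence $u_n\to Q(f)$ is uniform in each of the following cases. The constants $C$ depend only on $\Omega$.
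\begin{enumerate}
\item[(i)] The function $f$ equals its maximum on all of $\pO$. Then $\beta_f(r)\le\omega_f(Cr)$.
\item[(ii)] There is $\underline f\in C(\Oba)$, h-quasiconvex in $\Omega$, with $\underline f\le f$ in $\Omega$ and $\underline f=f$ on $\pO$. Then $\beta_f\le\omega_f+\omega_{\underline f}$.
\item[(iii)] The domain is a Kor\'anyi ball and $f\in C(\Oba)$ is arbitrary. Then $\beta_f(r)\le\omega_f(Cr^{1/4})$.
\end{enumerate}
\end{cor}

In particular, under the hypotheses of \cite[Theorem 1.1]{KLZ}, the error is $O(n^{-1/241})$ for Lipschitz $f$. Theorem \ref{thm main} rests on the following substitute for Carath\'eodory's theorem, in which $E^\vep$ is the open Euclidean $\vep$-neighborhood of $E$.

\begin{thm}[Approximate Carath\'eodory theorem]\label{thm cara}
For every bounded set $B\subset\H$ there is $C>0$ such that
\[
\coh(E)\subset T^k(E^\vep)\quad\text{whenever } E\subset B,\quad 0<\vep\le1,\quad k\ge C\vep^{-240}.
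\]
\end{thm}

One would like two stronger statements: the first order rate $O(1/n)$ for Lipschitz data, and uniform convergence with no condition at the boundary. Both are false.

\begin{thm}[Slow convergence]\label{thm slow}
\leavevmode
\begin{enumerate}
\item[(i)] There is an absolute constant $\alpha>0$ with the following property. Every bounded h-convex domain $\Omega$ carries a Lipschitz function $f\le0$ with compact support in $\Omega$ such that $\sup_\Omega(u_n-Q(f))\ge n^{-1+\alpha}$ for all large $n$.
\item[(ii)] There are a bounded h-convex domain $\Omega$ and $f\in C(\Oba)$ such that $\sup_\Omega(u_n-Q(f))=1$ for every $n$.
\end{enumerate}
\end{thm}

So for Lipschitz data in the setting of \cite[Theorem 1.1]{KLZ}, the worst-case rate is algebraic, with an exponent between $1/241$ and $1-\alpha$. We do not determine this exponent, and we do not expect $1/241$ to be close to it.

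The proof of Theorem \ref{thm cara} slides a union of horizontal segments inside an almost h-convex set until it touches the boundary. Left translations are already used in \cite{KLZ} to erode h-convex sets. We add rotations, which give a strict gain unless the contact is nearly characteristic. To exclude characteristic contacts, we slide a two-parameter family of paraboloids, in the spirit of Jensen's lemma \cite{CIL} and of \cite{Sa}. The contact points must then fill out a planar region, and they must also lie on a few Lipschitz curves.

The examples use a lift to $\H$ of a four-point configuration like Tartar's \cite{Ta}. For Theorem \ref{thm slow}(i) we wind it around a curve with helices at many scales. Such curves are due to Kozhevnikov \cite{Ko}, who used lacunary series, and to Antonelli and Young \cite{AY}, who obtained vertical curves of Hausdorff dimension greater than $2$.

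\subsection{Notations}
We write $p=(x,y,z)$ when convenient. The norm $|\cdot|$, the distance $\dist$ and the open balls $D_r(p)$ are Euclidean, and $E_r=\{p:D_r(p)\subset E\}$. We set
\[
\Delta(p,q)=z_q-z_p-\tfrac12\,p_h\wedge q_h,
\]
so that $q\in\H_p$ if and only if $\Delta(p,q)=0$. The rotation by the angle $\sigma$ about the $z$-axis is $R_\sigma$, and $J$ is the planar rotation by $\pi/2$; thus $a\wedge b=\la Ja,b\ra$. Dilations are $\dil_\lambda(p)=(\lambda p_h,\lambda^2z_p)$. Kor\'anyi balls are the left translates and dilates of $\{|p_h|^4+16z_p^2<1\}$. Constants $C$ may change from line to line.

Section \ref{sec:scheme} relates the scheme to horizontal segments. Section \ref{sec:stab} proves Theorem \ref{thm cara}, and Section \ref{sec:rate} proves Theorem \ref{thm main} and its corollary. The examples are built in Section \ref{sec:slow}.

\section{The iterative scheme}\label{sec:scheme}

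\subsection{Definition and basic properties}
Left translations, rotations, dilations and the maps $(x,y,z)\mapsto(x,\lambda y,\lambda z)$ with $\lambda\ne0$ are affine and preserve horizontal segments. Using small left translations, one sees that $T(E)$ is open whenever $E$ is open. We also have
\begin{equation}\label{level}
\{Q(f)<t\}=\coh(\{f<t\}).
\end{equation}
Indeed, the left side is h-convex and contains $\{f<t\}$. Conversely, $p\mapsto\inf\{t:p\in\coh(\{f<t\})\}$ is an h-quasiconvex function below $f$.

\begin{defi}[Subsolutions \cite{KLZ}]
Let $g\in USC(\Omega)$ be locally bounded. A locally bounded $u\in USC(\Omega)$ is a \emph{subsolution with datum $g$} if the following holds. Whenever $\varphi\in C^1(\Omega)$ and $u-\varphi$ has a local maximum at $p$, we have $u(p)\le g(p)$ and
\[
u(p)+\la\nabla\varphi(p),\xi-p\ra\le g(p)\quad\text{for all }\xi\in\H_p\cap\Omega\text{ with }u(\xi)<u(p).
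\]
\end{defi}

Here we used that $\la\nabla\varphi(p),\xi-p\ra=\la\nabla_H\varphi(p),(p^{-1}\cdot\xi)_h\ra$ for $\xi\in\H_p$. The following facts are contained in \cite[Lemma 3.3, Proposition 3.11, Theorems 3.8, 3.15 and 4.5]{KLZ}.

\begin{prop}[Maximal subsolutions]\label{prop known}
Let $\Omega$ be a bounded h-convex domain and $u_0=f\in C(\Oba)$. For each $n\ge1$ there is a greatest subsolution $u_n$ with datum $u_{n-1}$, and $Q(f)\le u_n\le u_{n-1}$. In cases (i) and (ii) of Corollary \ref{cor bdry}, $u_n$ is the unique viscosity solution of \eqref{scheme} in $C(\Oba)$ that equals $f$ on $\pO$.
\end{prop}

\subsection{Subsolutions along horizontal segments}

\begin{lem}[Halving on a segment]\label{lem half}
Let $u$ be a subsolution with datum $g$, and let $[p,q]\subset\Omega$ be horizontal. Suppose that $M\le G$, that $u(p),u(q)\le M$, and that $g\le G$ on $[p,q]$. Then $u\le M+\frac12(G-M)$ on $[p,q]$.
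\end{lem}

\begin{proof}
We may assume $p=0$ and $q=(1,0,0)$. By symmetry it suffices to show that $u\le M+\kappa x$ on $[p,q]$ for every $\kappa>G-M$. Suppose not, and put
\[
\varphi_k=\kappa x+k\left(y^2+(z+xy/2)^2\right).
\]
Let $p_k$ maximize $u-\varphi_k$ over a small compact neighborhood of $[p,q]$ in the slab $\{0\le x\le1\}$. Along a subsequence, $p_k\to w=(x_0,0,0)$ and $u(p_k)\to u(w)$, where $w$ maximizes $u-\kappa x$ on $[p,q]$. Thus $u(w)>M+\kappa x_0$ and $0<x_0<1$, so $p_k$ is a local maximum for large $k$.

The points $\xi_k=p_k\cdot(1-x_{p_k},0,0)$ tend to $q$, so $u(\xi_k)<u(p_k)$ for large $k$. Both $y$ and $z+xy/2$ are constant on $[p_k,\xi_k]$. Hence $u(p_k)+\kappa(1-x_{p_k})\le g(p_k)$. In the limit this gives $M+\kappa<G$, a contradiction.
\end{proof}

\begin{lem}[Comparison with $T^k$]\label{lem iter}
Let $E\subset\Omega$, and suppose that $f\le M$ on $E$. Then, for all $k,m\ge1$,
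\[
u_{km}\le M+k2^{-m}\osc f\quad\text{on }T^k(E).
\]
\end{lem}

\begin{proof}
We may assume $E\ne\emptyset$, so $M\ge\inf f$. Suppose that $u_l\le M'$ at the endpoints of a horizontal segment $I$, where $M'\ge M$. The same holds for all later iterates. By Lemma \ref{lem half}, each further step at least halves $(\max_Iu_l-M')^+$. Hence $u_{l+m}\le M'+2^{-m}\osc f$ on $I$. Now use induction on $k$.
\end{proof}

\section{Almost h-convex sets}\label{sec:stab}

We deduce Theorem \ref{thm cara} from a stability theorem of Hyers-Ulam type.

\begin{thm}[Stability of h-convexity]\label{thm stab}
There is $\vep_0>0$ with the following property. Let $0<\vep\le\vep_0$ and $\delta=\vep^{80}$. If $U\subset D_1(0)$ is open and $T(U_\delta)\subset U$, then $\coh(U_\vep)\subset U$.
\end{thm}

The hypothesis allows a loss of $\delta$ in each round, and the number of rounds is unbounded. The point of the theorem is that these losses do not accumulate.

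\subsection{Motions and contacts}
In this subsection and the next, $U\subset D_{10}(0)$ is open with $T(U_\delta)\subset U$ for some $\delta\in(0,1)$, and $\Sigma\subset D_{10}(0)$ is compact. Constants are absolute.

We let $g=(a,c,\sigma)\in\R^2\times\R\times\R$ act on $\H$ by the \emph{motion} $gq=(a,c)\cdot R_\sigma q$. For bounded $g,g',q$ we have $|gq-g'q|\le C|g-g'|$. Conversely, changing only $(a,c)$ shows that
\begin{equation}\label{open}
D_\delta(gq)\subset\{g'q:\ |g'-g|\le C\delta\}.
\end{equation}
We call a point of $\Sigma$ \emph{inner} if it lies in the relative interior of a nondegenerate horizontal segment contained in $\Sigma$.

\begin{defi}[Contacts]\label{def contact}
Let $L\ge1$, let $p\in\Sigma\setminus U$, and let $\nu=(\nu_h,\nu_3)$ be a unit vector. The triple $(\Sigma,p,\nu)$ is an \emph{$L$-contact} if
\begin{enumerate}
\item[(a)] every $q\in\Sigma$ with $|p^{-1}\cdot q|\le1/L$ is inner;
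\item[(b)] $p\cdot g(p^{-1}\cdot\Sigma)\subset U$ whenever $\la\nu,(a,c)\ra+L|g|^2<0$.
\end{enumerate}
\end{defi}

The inequality in (b) forces $|g|<1/L$. By \eqref{open}, there is an absolute constant $C_0$ such that (b) implies
\begin{equation}\label{robust}
p\cdot g(p^{-1}\cdot\Sigma)\subset U_\delta\quad\text{whenever}\quad\la\nu,(a,c)\ra+L|g|^2\le-C_0\delta .
\end{equation}

\begin{lem}[Contacts from minimization]\label{lem contact}
Let $g_0=(a_0,c_0,\sigma_0)$ with $|g_0|\le1$, let $p\in g_0\Sigma\setminus U$, and let $L\ge1$. Let $\Phi$ be a $C^2$ function on the ball $|g-g_0|\le1/L$ with $|\nabla\Phi(g_0)|\ge1$ and $|D^2\Phi|\le L$. Suppose that $g\Sigma\subset U$ for all $g$ in this ball with $\Phi(g)<\Phi(g_0)$. Then $(g_0\Sigma,p,\nu)$ satisfies (b) with $CL$ in place of $L$, where $\nu$ is the unit vector in the direction of
\[
\big(\nabla_a\Phi+\partial_c\Phi\;J(p_h-a_0/2),\ \partial_c\Phi\big)(g_0).
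\]
\end{lem}

\begin{proof}
The map $q\mapsto p\cdot g(p^{-1}\cdot g_0q)$ is the motion
\[
\Psi(g)=\big(p\cdot(a,c)\cdot R_\sigma(p^{-1}\cdot(a_0,c_0)),\ \sigma_0+\sigma\big).
\]
In particular $\Psi(0)=g_0$, and
\begin{equation}\label{psi}
\Psi(a,c,0)=\big(a_0+a,\ c_0+c+(p_h-a_0/2)\wedge a,\ \sigma_0\big).
\end{equation}
The first two derivatives of $\Psi$ on $|g|\le1$ are bounded, and so is $D\Psi(0)^{-1}$.

Every $\Psi(0,0,\sigma)$ maps the point $g_0^{-1}p\in\Sigma$ to $p\notin U$. So $\sigma\mapsto\Phi(\Psi(0,0,\sigma))$ has a local minimum at $0$. Together with \eqref{psi}, this gives $\nabla(\Phi\circ\Psi)(0)=\lambda(\nu,0)$ with $\lambda\ge|\nabla\Phi(g_0)|/C$. By Taylor's formula,
\[
\Phi(\Psi(g))-\Phi(g_0)\le\lambda\big(\la\nu,(a,c)\ra+CL|g|^2\big)\quad\text{for }|g|\le1/(CL),
\]
and (b) follows.
\end{proof}

\subsection{Contacts are nearly characteristic}

\begin{lem}[Angle at a contact]\label{lem angle}
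There is an absolute constant $L_0$ such that every $L$-contact with $L\ge L_0$ satisfies $|\nu_h|\le4L\delta^{1/6}$.
\end{lem}

\begin{proof}
Put $\vartheta=|\nu_h|$ and $r=\vartheta/(4L)$, and suppose that $\delta<r^6$. After a left translation and a rotation, $p=0$ and $\nu=(0,\vartheta,\nu_3)$. Let $V$ be the image of $U_\delta$ under this change of variables; then $0\notin T(V)$. Consider the box
\[
\mathcal B=\{|x|\le r,\ |y|\le2r^3,\ |z|\le\vartheta r^3\}.
\]
We claim that
\begin{equation}\label{bend}
y+rx^2<|z|/\vartheta+r^3/4\quad\text{on }\Sigma\cap\mathcal B .
\end{equation}

Suppose that \eqref{bend} fails at $q=(x,y,z)$. Put $\hat q=(x,r^3/8,0)$ and $\sigma=2rx$, and choose $(a,c)$ so that $g=(a,c,\sigma)$ maps $q$ to $\hat q$. Then
\[
a_1=O(r^5),\qquad a_2=r^3/8-y-2rx^2+O(r^7),\qquad c=-z+O(r^4).
\]
Since $L\sigma^2=\vartheta rx^2$ and $Lr\le1/4$, we obtain
\[
\la\nu,(a,c)\ra+L|g|^2\le\vartheta\left(r^3/8-y-rx^2\right)+|z|+Cr^4\le(C-L/2)\,r^4\le-C_0\delta
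\]
for large $L_0$. By \eqref{robust}, $\hat q\in V$.

Next put $t=r^2/8$. The motion $g'=(-t\hat q_h,0,0)$ maps $0\in\Sigma$ to $-t\hat q$, and it satisfies
\[
\la\nu,-t\hat q\ra+L|g'|^2\le-\vartheta tr^3/8+2Lt^2r^2=-Lr^6/32\le-C_0\delta .
\]
So $-t\hat q\in V$ as well. The segment $[-t\hat q,\hat q]$ is horizontal and contains $0$, which contradicts $0\notin T(V)$. This proves \eqref{bend}.

Now put $\zeta=z/(\vartheta r^3)$ and $F=y+\frac r2x^2-4r^3\zeta^2$. By \eqref{bend},
\[
F<-\tfrac r2x^2+r^3\left(|\zeta|-4\zeta^2+\tfrac14\right)\quad\text{on }\Sigma\cap\mathcal B .
\]
Hence $F<0$ at the points of $\Sigma\cap\mathcal B$ with $|x|=r$ or $|\zeta|=1$. Also $F<0$ on the face $y=-2r^3$, and \eqref{bend} excludes the face $y=2r^3$. Since $F(0)=0$, the maximum of $F$ on $\Sigma\cap\mathcal B$ is attained at an interior point $q=(x,y,z)$ of $\mathcal B$.

By (a), $q$ is inner. So there is a unit vector $e\in\R^2$ such that $t\mapsto F(q\cdot(te,0))$ has a local maximum at $0$. Along this line, $\dot z=\frac12(xe_2-ye_1)$ is constant. The first derivative vanishes:
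\[
e_2+rxe_1-8\zeta\dot z/\vartheta=0 .
\]
This gives $|e_2|\le r^2+(|e_2|+2r^2)/L$, so $|e_2|\le2r^2$ and $|\dot z|\le2r^3$. The second derivative is therefore
\[
re_1^2-\frac{8\dot z^2}{\vartheta^2r^3}\ge r\left(e_1^2-\frac2{L^2}\right)>0,
\]
a contradiction.
\end{proof}

\subsection{Proof of the stability theorem}

\begin{proof}[Proof of Theorem \ref{thm stab}]
Suppose that $\coh(U_\vep)\not\subset U$. All the estimates below hold when $\vep$ is smaller than an absolute constant.

\emph{Step 1. A first contact.}
There are horizontal segments $I_1,\dots,I_N$ such that $I_N\not\subset U$ and the endpoints of each $I_j$ lie in $U_\vep\cup I_1\cup\dots\cup I_{j-1}$. Define the lower semicontinuous function
\[
\varrho(q)=\min\{|g|:\ gq\notin U\}.
\]
Fix $c_1>0$ so that motions with $|g|\le c_1\vep$ move points of $D_1(0)$ by at most $\vep/2$. Then $\varrho>c_1\vep$ on $U_\vep$.

Suppose that $\varrho>c_1\vep$ at both endpoints of a horizontal segment. By \eqref{open}, every $g$ with $|g|\le c_1\vep-C\delta$ maps the endpoints into $U_\delta$, and hence maps the segment into $U$. So if $j$ is the first index with $\min_{I_j}\varrho\le c_1\vep$, and $\Gamma=I_1\cup\dots\cup I_j$, then
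\[
s:=\min_\Gamma\varrho\in[c_1\vep/2,\ c_1\vep].
\]
Every point of $\Gamma\setminus U_\vep$ is inner, because it is not an endpoint of the first segment that contains it.

Choose $g_0$ with $|g_0|=s$ and $p_0\in g_0\Gamma\setminus U$. All points of $g_0\Gamma\setminus U_{\vep/2}$ are inner points of $g_0\Gamma$. By Lemma \ref{lem contact} with $\Phi=|g|^2/(2s)$, the triple $(g_0\Gamma,p_0,\nu)$ is a $K$-contact for some $\nu$. Here $K=C_1/\vep$, and $C_1$ is a large absolute constant. Put
\[
R=K^{-2},\qquad\theta=K^{-12}.
\]
Since $\delta^{1/6}\le CK^{-40/3}$, Lemma \ref{lem angle} gives $|\nu_h|\le\theta$.

Translate on the left by $p_0^{-1}$, and apply $(x,y,z)\mapsto(x,-y,-z)$ if $\nu_3<0$. These maps distort distances by a factor of at most $2$. We keep the name $U$ for the image of $U$, write $\Sigma$ for the image of $g_0\Gamma$, and replace $\delta$ by $2\delta$. Then:
\begin{itemize}
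\item $T(U_\delta)\subset U$, and all points of $\Sigma\setminus U_{\vep/4}$ are inner;
\item $(\Sigma,0,\nu)$ is a $K$-contact with $|\nu_h|\le\theta$ and $\nu_3\ge0.9$.
\end{itemize}

\emph{Step 2. A family of contacts.}
The set
\[
\mathcal Z=\{g:\ |g|\le1/(10K),\ g\Sigma\not\subset U\}
\]
is compact and contains $0$. On $\mathcal Z$ we have $\la\nu,(a,c)\ra+K|g|^2\ge0$, and therefore
\begin{equation}\label{zlower}
c\ge-\theta-2K(|a|^2+\sigma^2).
\end{equation}
For $b\in\R^2$ with $|b|\le R$, put
\[
\Phi_b(g)=c+4K\sigma^2+4K|a-b|^2,\qquad m(b)=\min_{\mathcal Z}\Phi_b .
\]
Choose a minimizer $g_b=(a_b,c_b,\sigma_b)$ and a point $p_b\in g_b\Sigma\setminus U$. Write
\[
x_b=(p_b)_h,\qquad\xi_b=8K(b-a_b).
\]
From $\Phi_b(g_b)\le\Phi_b(0)$ and \eqref{zlower}, we get $|a_b|^2+\sigma_b^2\le25R^2$ and $|c_b|\le CKR^2$. Hence $|g_b|\le6R$.

By Lemma \ref{lem contact}, $(g_b\Sigma,p_b,\nu_b)$ is an $L$-contact with $L=CK$, where $\nu_b$ is a positive multiple of $(J(x_b-a_b/2)-\xi_b,\ 1)$. Condition (a) holds because $C/L+CR<\vep/4$. Lemma \ref{lem angle} gives $|(\nu_b)_h|\le\theta/2$, so
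\begin{equation}\label{char}
|\xi_b-J(x_b-a_b/2)|\le\theta,\qquad|x_b|\le C/K .
\end{equation}
Finally, using $g_b$ as a competitor for $m(b')$ gives
\begin{equation}\label{semi}
m(b')\le m(b)+\la\xi_b,b'-b\ra+4K|b'-b|^2 .
\end{equation}

\emph{Step 3. The function $m$ is almost concave.}
Let $|b|,|b'|\le R$ and $d=b'-b$, with $|d|\ge K^{-8}$. We claim that
\begin{equation}\label{concave}
\mu(t):=m(b+td)-(1-t)m(b)-tm(b')\ge-2\theta|d|\quad\text{for }0\le t\le1 .
\end{equation}
Otherwise the continuous function $\mu$ has a minimum point $t\in(0,1)$ with $\mu(t)<-2\theta|d|$. Mark with a star the objects attached to $b_*=b+td$. By \eqref{semi} at $b_*$ and the minimality of $t$, we have $\la\xi_*,d\ra=m(b')-m(b)$.

Let $\hat b\in\{b,b'\}$ and $v=\hat b-b_*$, and put
\[
\hat g=\big(a_*+v,\ c_*+(x_*-a_*/2)\wedge v,\ \sigma_*\big).
\]
By \eqref{psi}, $\hat g$ maps the point $g_*^{-1}p_*\in\Sigma$ to $p_*\cdot(v,0)$. By \eqref{char},
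\[
\Phi_{\hat b}(\hat g)\le m(b_*)+\la\xi_*,v\ra+\theta|d|=m(\hat b)+\mu(t)+\theta|d|<m(\hat b)-\theta|d| .
\]
Moreover $|\hat g|\le CR$, the function $\Phi_{\hat b}$ is $2$-Lipschitz near $\hat g$, and $\theta|d|\ge K^{-20}$ is much larger than $\delta$. So $g\Sigma\subset U$ for every $g$ within $C\delta$ of $\hat g$. By \eqref{open}, $p_*\cdot(v,0)\in U_\delta$.

The two choices of $v$ point in opposite directions. Hence $p_*\in T(U_\delta)\subset U$, which is false. This proves \eqref{concave}.

\emph{Step 4. The contact points are separated.}
For $b,b',d$ as in Step 3, we show that
\begin{equation}\label{sep}
|x_{b'}-x_b|\ge\frac{|d|}{100K}.
\end{equation}
Put $\Xi=\xi_{b'}-\xi_b$. Combining \eqref{concave} with \eqref{semi} gives
\[
m(b')-m(b)\le\la\xi_b,d\ra+4Kt|d|^2+2\theta|d|/t\quad\text{for }0<t\le1 .
\]
Add the same inequality with $b$ and $b'$ exchanged, and take $t=K^{-5/2}$. This yields
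\begin{equation}\label{mono}
\la\Xi,d\ra\le12K^{-3/2}|d|^2 .
\end{equation}
On the other hand, $a_{b'}-a_b=d-\Xi/(8K)$, so \eqref{char} gives
\[
\Xi=J(x_{b'}-x_b)-\tfrac12Jd+\frac{J\Xi}{16K}+O(\theta).
\]
Suppose that \eqref{sep} fails. Then $\Xi=-\frac12Jd+O(|d|/K)$. Substituting this into the term $J\Xi$ and using $J^2=-I$, we find
\[
\la\Xi,d\ra\ge\left(\frac1{32K}-\frac1{100K}-\frac C{K^2}\right)|d|^2\ge\frac{|d|^2}{50K}.
\]
This contradicts \eqref{mono}.

\emph{Step 5. The contact points lie on few curves.}
Let $b$ range over the points of $K^{-8}\Z^2$ with $|b|\le R$. There are at least $K^{12}$ of them. By \eqref{sep}, the corresponding points $x_b$ are $K^{-9}/100$-separated.

Let $O_b\subset\mathbb S^1$ be the set of directions of the vectors $v\neq0$ with $p_b\cdot(v,0)\in U_\delta$. Since $p_b\notin T(U_\delta)$, the set $O_b$ contains no antipodal pair.

Take $b\ne b'$ with $0\le\Delta:=\Delta(p_b,p_{b'})\le1/(8L)$, and put $u=x_{b'}-x_b$. For $1/(32L)\le\lambda\le1/(16L)$ we have
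\[
p_b\cdot(u+\lambda Ju,0)=p_{b'}\cdot(a,c),\qquad a=\lambda Ju,\quad c=-\Delta-\tfrac12\lambda|u|^2 .
\]
Since $|u|\ge K^{-9}/100$, each of $2\theta|a|$, $2L|a|^2$ and $2C_0\delta$ is at most $\lambda|u|^2/8$. Therefore
\[
-\frac1{4L}\le c\le-2\left(\theta|a|+L|a|^2+C_0\delta\right).
\]
Apply \eqref{robust} to the contact at $p_{b'}$ with $g=(a,c,0)$. It gives $p_{b'}\cdot(a,c)\in U_\delta$. So there are angles $\phi$ and $\eta\ge1/(CK)$, depending only on $L$, such that
\begin{equation}\label{arc}
O_b\text{ contains the closed arc of radius }3\eta\text{ centered at }R_\phi u/|u| .
\end{equation}

Fix a symmetric set $\mathcal E\subset\mathbb S^1$ of at most $CK$ equally spaced directions, with gaps at most $\eta$. Say that $e\in\mathcal E$ is \emph{covered} for $b$ if $O_b$ contains the closed arc of radius $2\eta$ centered at $e$. If $e$ is covered and $e'$ is a neighbor of $e$, then $-e'$ is not covered. So if one of $\pm e$ were covered for every $e\in\mathcal E$, all directions would be covered, which is impossible. Choose $e_b\in\mathcal E$ such that neither $e_b$ nor $-e_b$ is covered for $b$.

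Sort the points $b$ into at most $CK^2$ classes. Within a class, $e_b$ is a fixed direction $e$, and the heights $z_{p_b}$ lie in an interval of length $1/(16L)$. For two members of a class, \eqref{char} gives $|\Delta(p_b,p_{b'})|\le1/(8L)$. Since $\Delta$ is antisymmetric, we may order the two so that \eqref{arc} applies. Then $R_\phi u$ makes an angle greater than $\eta$ with both $e$ and $-e$. Hence
\[
|(x_{b'}-x_b)\wedge R_{-\phi}e|\ge|u|\sin\eta\ge K^{-10}/C .
\]
As $|x_b|\le C/K$, each class has at most $CK^9$ members. Thus $K^{12}\le CK^{11}$, which is false for small $\vep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm cara}]
After a dilation we may assume that $E\subset D_{1/2}(0)$ and $\vep\le\min\{\vep_0,1/2\}$. Let $\delta=\vep^{80}$. The sets $A_k=T^k(E^\vep)$ are open, increasing, and contained in $D_1(0)$.

Whenever $(A_{k+1})_\delta\not\subset A_k$, choose $p_k\in(A_{k+1})_\delta\setminus A_k$. For $l>k$ we have $p_l\notin A_{k+1}\supset D_\delta(p_k)$. So the chosen points are $\delta$-separated, and there are at most $(3/\delta)^3$ of them. Hence $(A_{k+1})_\delta\subset A_k$ for some $k\le27\vep^{-240}$.

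The set $U=A_{k+1}$ then satisfies $T(U_\delta)\subset U$ and $E\subset U_\vep$. Theorem \ref{thm stab} gives $\coh(E)\subset U$.
\end{proof}

\section{Rate of convergence}\label{sec:rate}

\begin{proof}[Proof of Theorem \ref{thm main}]
The lower bound is part of Proposition \ref{prop known}. Put $\vep=n^{-1/241}$ and $O=\{q\in\Omega:\dist(q,\pO)>\vep\}$. In $\Omega\setminus O$ we have $u_n\le f\le Q(f)+\beta_f(\vep)$. So let $p\in O$ and $t>Q(f)(p)$, and set
\[
E=\{q\in\overline O:\ f(q)<t+\beta_f(\vep)\}.
\]

We first show that $p\in\coh(E)$. Let $A=\{Q(f)<t\}$, so that $A\cap\partial O\subset E$. The set
\[
Y=(A\setminus O)\cup(A\cap\coh(E))
\]
contains $\{f<t\}$, and we check that it is h-convex. A horizontal segment $I$ with endpoints in $Y$ lies in $A$. Each endpoint of a component of $I\cap O$ is either a point of $A\cap\partial O$ or an endpoint of $I$ lying in $O$. In both cases it belongs to $\coh(E)$. Hence $I\cap O\subset\coh(E)$, and $I\subset Y$. By \eqref{level} we get $A\subset Y$, so $p\in\coh(E)$.

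By Theorem \ref{thm cara}, $p\in T^k(E^\vep)$ with $k=\lceil Cn^{240/241}\rceil$. Moreover $E^\vep\subset\Omega$, and $f\le t+\beta_f(\vep)+\omega_f(\vep)$ on $E^\vep$. Lemma \ref{lem iter} with $m=\lfloor n/k\rfloor$ gives
\[
u_n(p)\le t+\beta_f(\vep)+\omega_f(\vep)+k2^{-m}\osc f .
\]
The connected set $\Oba$ is covered by $C\vep^{-3}$ sets of diameter $\vep$, so $\osc f\le C\vep^{-3}\omega_f(\vep)$. For large $n$ we have $m\ge n^{1/241}/C$, so the last term is at most $\omega_f(\vep)$ once $n\ge n_0(\Omega)$. Now let $t\downarrow Q(f)(p)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor bdry}]
Let $p\in\Omega$ and $p'\in\pO$ with $|p-p'|\le r$.

(i) The left translation $\ell$ by $p'\cdot p^{-1}$ moves points of $\Omega$ by at most $Cr$. The points of $E=\{f<\max f-\omega_f(Cr)\}$ are at distance greater than $Cr$ from $\pO$. So $\ell(E)\subset\Omega$, and hence $\ell(\coh(E))\subset\Omega$. Since $\ell(p)=p'\notin\Omega$, we have $p\notin\coh(E)$. By \eqref{level}, $Q(f)(p)\ge f(p)-\omega_f(Cr)$.

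(ii) We have $Q(f)(p)\ge\underline f(p)\ge f(p')-\omega_{\underline f}(r)\ge f(p)-\omega_f(r)-\omega_{\underline f}(r)$.

(iii) We may assume $\Omega=\{N<1\}$, where $N(q)=|q_h|^4+16z_q^2$. Let $t>Q(f)(p)$. By \eqref{level}, $p$ lies in the Euclidean convex hull of $\{f<t\}$. So some $q$ with $f(q)<t$ satisfies $\la\nabla N(p),q-p\ra\ge0$. In $\Omega$ we have the elementary inequality
\[
N(q)\ge N(p)+\la\nabla N(p),q-p\ra+|q-p|^4/C .
\]
Thus $|q-p|^4\le C(1-N(p))\le Cr$, and $f(p)\le t+\omega_f(Cr^{1/4})$.
\end{proof}

\section{Slow convergence}\label{sec:slow}

\subsection{Staircases in tubes}
Identify $\R^2$ with $\mathbb C$. Consecutive points of the sequence $\bar w_j=(i^j,j/2)$ are joined by horizontal segments. Prolong $[\bar w_j,\bar w_{j+1}]$ beyond $\bar w_{j+1}$ until $|x|=3/2$, and call the endpoint $\bar a_j$. Then
\[
\bar a_0=\left(-\tfrac32,\tfrac52,\tfrac54\right),\qquad\bar a_1=\left(-\tfrac32,-\tfrac12,\tfrac54\right),\qquad\bar a_{j+2}=R_\pi\bar a_j+(0,0,1).
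\]
The number $\Delta(\bar a_j,\bar a_k)$ equals $(k-j)/2$ if $k-j$ is even, and lies in $\Z\pm\frac94$ if $k-j$ is odd. Thus
\begin{equation}\label{gap}
|\Delta(\bar a_j,\bar a_k)|\ge1/4\quad\text{for }j\ne k .
\end{equation}
So no two of the \emph{anchors} $\bar a_j$ are joined by a horizontal segment. Once $\bar w_0$ is added to them, however, their hull contains every $\bar w_j$. We transplant this picture into curved tubes.

\begin{defi}[Tubes]
Let $S\ge10$ and $\eta>0$. A smooth map $\Pi:\R\times\{b\in\R^2:|b|\le5\}\to\H$ is an \emph{$(S,\eta)$-tube} if
\begin{enumerate}
\item[(T1)] $\Delta(\Pi(s,b),\Pi(s',b'))\ne0$ whenever $|s-s'|\ge S$;
\item[(T2)] for every $s_0$ there is an affine bijection $\tau$, mapping horizontal lines onto horizontal lines, such that $\tau\Pi(s_0+s,b)$ is within $\eta$ of $(b,s)$ in the $C^2$ norm on $\{|s|\le3S,\ |b|\le5\}$.
\end{enumerate}
\end{defi}

In this subsection constants depend only on $S$, and $\eta$ is small in terms of $S$. By (T1) and (T2), $\Pi$ is injective, so $s$ and $b$ are coordinates on its image.

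Let $W=\{|b|<4\}$. If $p,\xi\in W$ and $\xi\in\H_p$, then $|s(p)-s(\xi)|<S$. After applying $\tau$ with $s_0=s(p)$, the segment $[p,\xi]$ lies in a bounded region where $(b,s-s_0)$ is $O(\eta)$-close to the identity in $C^2$. There $x^2+y^2$ is uniformly convex along horizontal lines, so $|b|^2$ is convex on $[p,\xi]$. Hence $W$ is h-convex.

By (T2) and the intermediate value theorem, there are numbers $s_j$, starting from $0$, with $s_{j+1}=s_j+\frac12+O(\eta)$, such that consecutive points $w_j=\Pi(s_j,i^j)$ are joined by horizontal segments. Let $a_j$ be the first point of the prolongation of $[w_j,w_{j+1}]$ with $|b_1|=3/2$. Let $\tau_j$ be the map in (T2) at $s_j$. For $|s_k-s_j|\le2S$, the point $\tau_ja_k$ is within $C\eta$ of $\bar a_k-(0,0,j/2)$. Define the convex sets
\[
V_j=\tau_j^{-1}\big(D_\kappa(\tau_ja_j)\big),\qquad V_j'=\tau_j^{-1}\big(D_{2\kappa}(\tau_ja_j)\big),\qquad\text{and put } V=\bigcup_jV_j .
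\]
By \eqref{gap} and (T1), we can fix $\kappa=\kappa(S)>0$ so small that, for $j\ne k$, no point of $V_j'$ lies in the horizontal plane of a point of $V_k'$. We may also assume that $V_j'\subset W$, and that $s\ge s_j$ and $|b|>1$ on $V_j'$.

\begin{lem}[Finite speed]\label{lem speed}
There is a nondecreasing sequence of lower semicontinuous functions $d_n:\H\to[0,1]$ such that
\begin{enumerate}
\item[(a)] $d_0=1$ on $V\cup\{p\in W:s(p)\le1\}$;
\item[(b)] $d_n(w_j)\le C2^ne^{-j/C}$;
\item[(c)] if $n\ge1$, $\xi\in\H_p$ and $d_n(\xi)>d_n(p)$, then, with $p_t=p+t(p-\xi)$,
\[
\limsup_{t\downarrow0}\frac{d_n(p_t)-d_n(p)}t\le d_n(p)-d_{n-1}(p).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\chi\in C_c^\infty(D_{2\kappa}(0))$ with $0\le\chi\le1$ and $\chi=1$ on $D_\kappa(0)$. On $W$ define
\[
\Theta(p)=s(p)-\sum_j\chi(\tau_jp-\tau_ja_j)\,\big(s(p)-s_j+S\big).
\]
Then $\Theta\le s$ in $W$. Also $\Theta\ge s_j-S$ in $V_j'$, with equality on $\overline{V_j}$. By (T1) and (T2), there is $M$ such that $|\la\nabla\Theta(p),\xi-p\ra|\le M$ for $p\in W$ and $\xi\in\H_p\cap W$. Moreover,
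\begin{equation}\label{well}
\Theta(\xi)\ge\Theta(p)\quad\text{if }p\in\overline{V_j}\text{ and }\xi\in\H_p\cap W .
\end{equation}
Indeed, either $\xi\in V_j'$, or $\xi$ lies in no $V_k'$ and $\Theta(\xi)=s(\xi)>s_j-S$.

Let $d_n=0$ outside $W$, let $d_n=1$ in $V$, and let
\[
d_n=\min\left\{1,\ 2^ne^{(1-\Theta)/(2M)}\right\}\quad\text{in }W\setminus V .
\]
Properties (a) and (b) are immediate. In (c) we necessarily have $\xi\in W$ and $d_n(p)<1$.

If $p\notin W$, then $p_t\notin W$ because $W$ is h-convex, and (c) holds. Now let $p\in W\setminus V$. We claim that $p_t\in W\setminus V$ for small $t$. This needs proof only if $p\in\partial V_j$. In that case \eqref{well} forces $\xi\in V$, hence $\xi\in V_j$, and the claim follows from the convexity of $V_j$. The left side of (c) is therefore at most $d_n(p)/2=d_n(p)-d_{n-1}(p)$.
\end{proof}

Consider any nondecreasing sequence of bounded lower semicontinuous functions $d_n$ satisfying (c). If $-d_n-\varphi$ has a local maximum at $p$, then (c) gives $\la\nabla\varphi(p),\xi-p\ra\le d_n(p)-d_{n-1}(p)$. So $-d_n$ is a subsolution with datum $-d_{n-1}$ in every domain. By induction and the maximality of $u_n$,
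\begin{equation}\label{lower}
f\ge-d_0\ \text{ in }\Omega\quad\Longrightarrow\quad u_n\ge-d_n\ \text{ in }\Omega .
\end{equation}

\subsection{Failure of the first order rate}
A straight tube of width $\rho$ and unit length holds about $\rho^{-2}$ steps, and its anchors have Euclidean thickness about $\rho^2$. This would give a lower bound of order $1/n$. We gain a power by winding the tube.

\begin{proof}[Proof of Theorem \ref{thm slow}(i)]
\emph{Step 1. The curve.}
Let $\Lambda$ be a large integer. For $0\le k\le N$ put
\[
\lambda_k=\Lambda^k,\qquad r_k=\left(2^{k+1}/\lambda_k\right)^{1/2},\qquad X_k(t)=r_ke^{-i\lambda_kt}.
\]
Define $\gamma=(X,Z):\R\to\H$ by
\[
X=\sum_kX_k,\qquad Z(0)=0,\qquad Z'=2^{N+1}+\tfrac12X\wedge X' .
\]
Fix $t\in\R$ and $\ell>0$. Put $Y_k(u)=X_k(t+u)-X_k(t)$ and $Y=\sum_kY_k$. Then
\[
\Delta:=\Delta(\gamma(t),\gamma(t+\ell))=2^{N+1}\ell+\frac12\int_0^\ell Y\wedge Y'\,du=\ell+\sum_k2^k\,\frac{\sin\lambda_k\ell}{\lambda_k}+\mathcal R,
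\]
where $\mathcal R$ collects the cross terms.

For $k<l$, integration by parts gives
\[
\int_0^\ell\left(Y_k\wedge Y_l'+Y_l\wedge Y_k'\right)du=Y_k(\ell)\wedge Y_l(\ell)+2\int_0^\ell Y_l\wedge Y_k'\,du .
\]
This is $O(r_kr_l\lambda_k\ell)$, because $|Y_l|\le2r_l$ and $|Y_k'|=r_k\lambda_k$. Integrating the exponentials shows that it is also $O(r_kr_l)$. Summing over $l>k$, we get, with $C$ independent of $\Lambda$,
\[
|\mathcal R|\le C\Lambda^{-1/2}\sum_k2^k\min\{\ell,1/\lambda_k\}.
\]

Let $j\in\{0,\dots,N+1\}$ be the number of indices $k$ with $\lambda_k\ell\le\Lambda^{-1/2}$. We have
\begin{itemize}
\item $\sin(\lambda_k\ell)/\lambda_k\ge(1-\Lambda^{-1})\ell$ for $k<j$;
\item $\sin(\lambda_k\ell)/\lambda_k\ge-\ell/\pi$ for $k=j$;
\item $2^k/\lambda_k\le2^j\ell\,\Lambda^{1/2}(2/\Lambda)^{k-j}$ for $k>j$.
\end{itemize}
Also $|Y_k(\ell)|^2\le8\cdot2^k\min\{\ell,1/\lambda_k\}$. Fixing $\Lambda$ large and summing geometric series, we conclude that
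\begin{equation}\label{cone}
\tfrac12\,2^j\ell\le\Delta\le C2^j\ell,\qquad|Y(\ell)|^2\le C\Delta .
\end{equation}
If $j\le N$, then $2^j\ell\ge\Lambda^{-1/2}r_N^2/2$. Hence, in all cases,
\begin{equation}\label{cone2}
\Delta\ge\min\{2^N\ell,\ r_N^2/C\}.
\end{equation}
If $\ell\le1$, then $2^j\ell\le2$. So $\gamma([0,1])$ is bounded uniformly in $N$.

\emph{Step 2. The tube.}
For a small $\mu>0$, let $\rho=\mu r_N$ and
\[
\Pi(s,b)=\gamma(\mu^2s/\lambda_N)\cdot(\rho b,0),\qquad\tau(q)=\dil_{1/\rho}\big(\gamma(\mu^2s_0/\lambda_N)^{-1}\cdot q\big).
\]
Then $\tau\Pi(s_0+s,b)=(\tilde Y(s),\tilde\Delta(s))\cdot(b,0)$, where $\tilde Y(0)=0$, $\tilde\Delta(0)=0$, and
\[
|\tilde Y'|+|\tilde Y''|\le C\mu,\qquad\tilde\Delta'=1+\tfrac12\tilde Y\wedge\tilde Y' .
\]
For $s>0$, \eqref{cone} and \eqref{cone2} give $|\tilde Y|^2\le C\tilde\Delta$ and $\tilde\Delta\ge\min\{s/2,\ 1/(C\mu^2)\}$. Moreover
\[
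\rho^{-2}\Delta\big(\Pi(s_0,b),\Pi(s_0+s,b')\big)=\tilde\Delta+\tfrac12\tilde Y\wedge(b+b')-\tfrac12b\wedge b'\ge\tilde\Delta-C\tilde\Delta^{1/2}-13 .
\]
So for an absolute $S$ and all small $\mu$, the map $\Pi$ is an $(S,C\mu)$-tube for every $N$. Fix such a $\mu$, small enough for the previous subsection to apply.

Put $P=\Lambda^N$ and $E_N=\{w_0,a_0,\dots,a_{P-1}\}$. Then $w_P\in\coh(E_N)$. The unit neighborhood of $E_N$ lies in a cylinder $\mathcal C=\{|q_h|^2<A,\ |z_q|<A\}$ with $A$ independent of $N$. The maps $\tau_j$ with $j\le P$ are $C\rho^{-2}$-Lipschitz. Let $\vep_N=c(2/\Lambda)^N$ with $c>0$ a small absolute constant. By Lemma \ref{lem speed}(a),
\[
f_N:=-\big(\vep_N-\dist(\cdot,E_N)\big)^+\ge-\vep_Nd_0 .
\]
By Lemma \ref{lem speed}(b), $d_n(w_P)\le1/2$ whenever $N$ is large and $n\le\Lambda^N/C$.

\emph{Step 3. One function for all $n$.}
After a left translation, $0\in\Omega$. Put
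\[
\phi_N(q)=(0,0,6A/N)\cdot\dil_{1/N}(q),\qquad\mathcal C_N=\phi_N(\mathcal C).
\]
If $N<N'$, $q\in\mathcal C_N$ and $q'\in\mathcal C_{N'}$, then $|z_q-z_{q'}|\ge A/N^2>\frac12|q_h||q_h'|$. So no horizontal segment joins two different cylinders, and their union is h-convex. For a large $N_0$, the function
\[
f=\inf_{N\ge N_0}N^{-2}f_N\circ\phi_N^{-1}
\]
is $1$-Lipschitz, takes values in $[-1,0]$, and has compact support in $\Omega$.

Fix $N\ge N_0$. Let $\tilde d_n=N^{-2}\vep_N\,d_n\circ\phi_N^{-1}$ in $\mathcal C_N$, let $\tilde d_n=1$ in the other cylinders, and let $\tilde d_n=0$ elsewhere. These functions are lower semicontinuous and satisfy Lemma \ref{lem speed}(c). Indeed, if $p\in\mathcal C_N$, then the point $\xi$ in (c) also lies in $\mathcal C_N$. If $p$ lies in no cylinder, then neither does $p_t$.

Since $f\ge-\tilde d_0$, \eqref{lower} applies. At the point $\phi_N(w_P)$ we obtain
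\[
Q(f)\le-\frac{\vep_N}{N^2},\qquad u_n\ge-\frac{\vep_N}{2N^2}\quad\text{for }n\le\Lambda^N/C .
\]
Given a large $n$, take the least $N$ with $n\le\Lambda^N/C$. The error is then at least $2^N/(CN^2n)$. So any $\alpha\in(0,\log2/\log\Lambda)$ works.
\end{proof}

\begin{rmk}
In \cite[Theorem 2.12]{KLZ} the envelope is also obtained as the limit of direct convexifications $T^k[f]$, whose strict sublevel sets are $T^k(\{f<t\})$. It is asked there how many iterations are needed. If $T^k[f]=Q(f)$ for some $k$, then $u_n$ converges geometrically by Lemma \ref{lem iter}. Hence no finite number of iterations suffices for the function $f$ just constructed.
\end{rmk}

\subsection{Failure of uniform convergence}
We now squeeze an infinite staircase toward a segment and put its anchors on the boundary of the domain.

\begin{proof}[Proof of Theorem \ref{thm slow}(ii)]
For a small $\eta>0$, let
\[
\Pi(s,b)=\left(b_1,\ e^{-\eta s}b_2,\ -e^{-\eta s}/\eta\right),\qquad\tau(x,y,z)=\left(x,\ e^{\eta s_0}y,\ e^{\eta s_0}z+1/\eta\right).
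\]
If $s'\ge s+60$, then
\[
\Delta(\Pi(s,b),\Pi(s',b'))\ge e^{-\eta s}\left(\frac{1-e^{-60\eta}}\eta-25\right)>0 .
\]
So $\Pi$ is a $(60,C\eta)$-tube, and its anchors lie on the planes $x=\pm3/2$. The set
\[
W_0=\{p\in W:\ |x|<3/2,\ s>-1\}
\]
is bounded, open and h-convex. On $W$ put
\[
h=\tfrac32-|x|,\qquad\psi=-\eta^{-1}\log\big(\eta(xy/2-z)\big)=s-\tfrac12b_1b_2+O(\eta).
\]
Along horizontal lines $d(xy/2-z)=y\,dx$, so $|d\psi|\le\frac92|dx|$ in $W$. On a plane $x=\text{const}$, the quantity $\Delta$ is the increment of $z-xy/2$. So by \eqref{gap}, the values of $\psi$ at two anchors on the same plane differ by at least $1/5$.

Fix a small $\mu\in(0,1/100)$. Let $G_j$ be the set of points of $W_0$ on the same side of $\{x=0\}$ as $a_j$ that satisfy
\begin{equation}\label{wedge}
|\psi-\psi(a_j)|<5h,\qquad|y-y(a_j)|<10\mu^{-1}e^{-\eta s_j}h .
\end{equation}
We claim that the open set
\[
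\Omega'=\{p\in W_0:\ h>\mu\}\cup\bigcup_jG_j
\]
is h-convex. Let $w$ lie on a horizontal segment $[q,q']$ with endpoints in $\Omega'$, and suppose that $h(w)\le\mu$. We may assume that $x(w)>0$ and $x(q)\ge x(w)\ge x(q')$. Then $q\in G_j$ for some $j$.

Let $[q,q'']$ be the part of $[q,q']$ where $x\ge3/2-\mu$. It contains $w$. The first inequality of \eqref{wedge} persists along it, because $h$ increases and $|d\psi|\le\frac92\,dh$. We check the second inequality at $q''$.
\begin{itemize}
\item If $q''=q'$, then $q'\in G_k$ for some $k$ with $|\psi(a_k)-\psi(a_j)|\le10\mu$, so $k=j$.
\item Otherwise $h(q'')=\mu$, and both $|y(q'')|$ and $|y(a_j)|$ are less than $5e^{-\eta s_j}$.
\end{itemize}
The second inequality is a convex condition, so it also holds at $w$. Thus $w\in G_j$, which proves the claim.

The half-open segments $[w_j,a_j)$ lie in $\Omega'$, since they satisfy \eqref{wedge} where $h\le\mu$. Let $\Omega$ be the component of $\Omega'$ that contains them. It is a bounded h-convex domain. Define
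\[
f=\min\{1,\ h/\mu^2,\ s^+\}-1 .
\]
This function extends continuously to $\Oba$, since $s\to\infty$ as $z\to0$.

A point of $\Omega$ with $h<\mu^2$ lies in some $G_j$. By \eqref{wedge}, its coordinates $(s,b)$ are within $C(\mu+\eta)$ of those of $a_j$. So it lies in $V_j$, provided that $\mu$ and $\eta$ are small compared with $\kappa$. Hence $f\ge-d_0$. By \eqref{lower} and Lemma \ref{lem speed}(b), $u_n(w_j)\to0$ as $j\to\infty$ for every $n$.

On the other hand, $f(w_0)=-1$, and $f\to-1$ at the end $a_j$ of each segment $[w_j,a_j)$. Since $w_{j+1}\in[w_j,a_j)$, induction gives $Q(f)(w_j)=-1$ for all $j$. As $-1\le Q(f)\le u_n\le0$, we conclude that $\sup_\Omega(u_n-Q(f))=1$.
\end{proof}

\end{document}
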